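\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\aphy}{{\cal A}_{\rm phy}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bR}{{\bf R}}
\begin{document}

\title{Hilbert spaces and lapse contours for constrained oscillators with arbitrary frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $n$ harmonic oscillators, with arbitrary nonzero real frequencies and one Hamiltonian constraint, is quantized in all $2^n$ holomorphic, antiholomorphic and mixed representations. For commensurate frequencies we list every Hilbert space of analytic solutions to the constraint in which the observables obey their Hermitian conjugacy relations on the coherent states. No form is assumed for a basis. The reproducing kernels of these spaces are exactly the positive amplitudes that the coherent state path integral yields on complex lapse contours. For incommensurate frequencies, where the polynomial observables are incomplete, we determine all the contours that give a positive amplitude. Such a contour exists, in some representation, if and only if the kinetic term has Lorentzian signature, and it then exists for every value of the constant in the constraint. Once the representation and the timelike oscillator are specified, at most one single path gives a positive amplitude. An application to closed Friedmann models is given.
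\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Solving a quantum Hamiltonian constraint produces wave functions but no inner product. One way to supply the inner product is to demand that a complete algebra of observables obey its Hermitian conjugacy relations \cite{AAbook,AT,rendall}. Another is to read the inner product off a path integral. If the lapse runs over the real axis, the second method amounts to group averaging \cite{ALMMT,marolf}, which is positive but gives nothing when zero lies outside the spectrum of the constraint. Complex lapse contours give further solutions to the constraint \cite{HH90,HL90}, but their positivity is not automatic. The choice of contour has been related to reality conditions \cite{mena}, and it remains under discussion \cite{BJ,MSS}.

Louko \cite{louko} compared the two methods for two oscillators of equal frequency whose energy difference is constrained. Working with wave functions that are analytic or antianalytic in each oscillator, he found the Hilbert spaces that are spanned by powers of the complex coordinates, and he recovered their reproducing kernels from particular complex contours. He left open whether the construction extends to unequal frequencies, and he anticipated difficulties for an irrational ratio. He also suggested that the energy difference escapes a quantization condition because the reduced phase space has infinite volume.

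Parts of the commensurate problem have since been studied in other settings. Karasev \cite{karasev} and Odzijewicz and Wawreniuk \cite{OW} constructed representations and reproducing kernels for resonant oscillators inside Fock space. The simple weight modules of the relevant algebras were described by Musson and Van den Bergh \cite{MVdB}, and a general positivity test for such modules is contained in the work of Savchuk and Schm\"udgen \cite{SS}. When all frequencies are $\pm1$ the observables generate a representation of $u(p,q)$, and the corresponding unitary modules are known \cite{tomasini,GV}. For incommensurate frequencies the literature mainly documents obstructions \cite{haji,CHLM}, or changes the topology underlying the quantization \cite{DHKN}. We know of no explicit list of the Hilbert spaces for general commensurate frequencies, and of no classification of the positive contours.

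In this paper we give both, for any number of oscillators and in every representation. For commensurate frequencies we show that each Hilbert space of analytic solutions obeying the conjugacy relations is a finite sum of sectors of four explicit types. The expansion in powers, which was an assumption in Ref.~\cite{louko}, is derived here. We then show that the kernels of these spaces coincide with the positive lapse amplitudes, so that the two methods of quantization are equivalent.

Our main result concerns incommensurate frequencies. A positive lapse amplitude exists in some representation if and only if one oscillator enters the constraint with the sign opposite to all the others. In that case the positive amplitudes are parametrized by non-negative trigonometric polynomials, and restricting the contour to a single path removes this freedom. The same condition on the signs decides, for commensurate frequencies, whether the constant in the constraint can vary continuously while the oscillator energies stay bounded below. The volume of the reduced phase space does not decide this.

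Section \ref{sec:model} introduces the model. Sections \ref{sec:comm} and \ref{sec:incomm} treat commensurate and incommensurate frequencies, each by both methods. Section \ref{sec:cosmo} gives the cosmological application, and section \ref{sec:concl} summarizes the results and their limits. The appendix specializes to frequencies of one sign.

\section{The model}
\label{sec:model}

The action and the constraint are
\begin{equation}
S=\int dt\,\Bigl(\sum_I p_I\dot x_I-N\cH\Bigr),\qquad
\cH=\frac12\sum_{I}\omega_I\left(p_I^2+x_I^2\right)-E ,
\end{equation}
where $I=1,\dots,n$ with $n\ge2$, the $\omega_I$ are nonzero real numbers, and $E$ is real. The model of Ref.~\cite{louko} has $\omega=(1,-1)$ and $E=2\delta$.

We call oscillator $c$ a \emph{clock} if $\omega_I/\omega_c<0$ for all $I\ne c$. A clock exists precisely when the kinetic term has Lorentzian signature, up to an overall sign. For $n\ge3$ there is at most one clock, whereas for $n=2$ and opposite signs both oscillators are clocks.

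In terms of $z_I=(x_I-ip_I)/\sqrt2$ we have $\cH=\sum_I\omega_Iz_I\bar z_I-E$ and $\dot z_I=iN\omega_Iz_I$. For $m\in\bZ^n$ write $m=m^+-m^-$, where $m^\pm_I=\max(\pm m_I,0)$. In multi-index notation, the polynomial constants of motion are generated by
\begin{equation}
z_I\bar z_I,\qquad z^{m^+}\bar z^{m^-}\quad(\omega\cdot m=0).
\end{equation}

The frequencies are \emph{commensurate} if all their ratios are rational. In that case we rescale the lapse so that the $\omega_I$ are integers with greatest common divisor one. The vectors $m$ then form a lattice of rank $n-1$, and the above functions separate the generic orbits. Otherwise the frequencies are \emph{incommensurate}. The lattice then has lower rank, and a generic orbit is dense in a torus of dimension at least two on which all these functions are constant.

\section{Quantum theory with commensurate frequencies}
\label{sec:comm}

In subsection \ref{sub:dirac} we find the Hilbert spaces, and in subsection \ref{sub:path} we match them with lapse contours. The definitions in both subsections apply to arbitrary frequencies and will be used again in section \ref{sec:incomm}.

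\subsection{Commensurate Dirac quantization}
\label{sub:dirac}

The elementary operators satisfy $[\hat{\bar z}_I,\hat z_J]=\delta_{IJ}$ and $\hat z_I^\star=\hat{\bar z}_I$. We set $\hat N_I=\hat z_I\hat{\bar z}_I$ and $\hat\cH=\sum_I\omega_I\hat N_I-E$. A different ordering only shifts $E$.

A representation is labeled by signs $\epsilon_I=\pm1$. The wave functions depend analytically on variables $u_I$, and with $\partial_I=\partial/\partial u_I$ the operators are
\begin{equation}
\begin{array}{lll}
\hat z_I=u_I,\quad&\hat{\bar z}_I=\partial_I\quad&(\epsilon_I=1,\ \hbox{holomorphic}),\\
\hat z_I=-\partial_I,\quad&\hat{\bar z}_I=u_I\quad&(\epsilon_I=-1,\ \hbox{antiholomorphic}).
\end{array}
\end{equation}
Thus $u_I^\star=\epsilon_I\partial_I$. The constraint equation reads
\begin{equation}
\sum_Ia_Iu_I\partial_I\psi=\kappa\psi,\qquad
a_I=\epsilon_I\omega_I,\qquad
\kappa=E+\sum_{\epsilon_I=-1}\omega_I .
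\label{constraint}
\end{equation}
Let $L=\{m\in\bZ^n\mid a\cdot m=0\}$. The algebra $\aphy$ of polynomial operators commuting with $\hat\cH$ is generated by the self-conjugate operators $u_I\partial_I$ and by
\begin{equation}
\hat X_m=u^{m^+}(\epsilon\partial)^{m^-},\qquad \hat X_m^\star=\hat X_{-m},\qquad m\in L .
\end{equation}

By a \emph{quantum theory} we mean a nonzero Hilbert space of analytic functions of $\ln u$, on a connected open set, with three properties.
\begin{enumerate}
\item[(i)] Evaluation at each point $v$ is continuous, so that $\psi(v)=(\Phi_v,\psi)$ for a vector $\Phi_v$, the coherent state.
\item[(ii)] Every vector solves Eq.~(\ref{constraint}).
\item[(iii)] For all $A\in\aphy$, the function $A\Phi_v$ lies in the space, and $(\Phi_u,A\Phi_v)=(A^\star\Phi_u,\Phi_v)$.
\end{enumerate}
Restriction to a smaller open set is injective, and we identify theories related in this way. We may therefore work on a small polydisc. This covers multivalued wave functions, as well as domains that meet the planes $u_I=0$.

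Property (iii) holds whenever $A$ and $A^\star$, on their maximal domains, are adjoints of each other. The reason is that $\psi\mapsto(A\psi)(v)$ is continuous, which puts $\Phi_v$ in the domain of the adjoint of $A$. Some condition on domains is needed even for one unconstrained oscillator. There the Bargmann transforms of the test functions on any interval form an invariant space on which the conjugacy relations hold, and its closure depends on the interval.

The space is determined by its reproducing kernel $G(u;\bar v)=\Phi_v(u)$ \cite{aronszajn}. Property (iii) says that $A$ acting on the argument $u$ of $G$ equals the complex conjugate of $A^\star$ acting on $\bar v$. For $A=u_I\partial_I$ this gives
\begin{equation}
G(u;\bar v)=F(w),\qquad w_I=u_I\bar v_I .
\end{equation}
The constraint and the choice $A=\hat X_m$ then give
\begin{equation}
\sum_Ia_Iw_I\frac{\partial F}{\partial w_I}=\kappa F,\qquad
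(\epsilon\partial_w)^{m^+}F=(\epsilon\partial_w)^{m^-}F\quad(m\in L).
\label{gkz}
\end{equation}
These equations form a hypergeometric system of the kind studied in Refs.~\cite{GKZ,adolphson}.

We call $F$ \emph{positive} if it is nonzero and $F(u\bar v)$ is a positive semidefinite kernel on some polydisc. Every positive solution of Eqs.~(\ref{gkz}) defines a quantum theory. Indeed, (ii) passes from the coherent states to their closed span, since norm convergence implies locally uniform convergence. Further, Eqs.~(\ref{gkz}) express $A\Phi_v$ through derivatives of $\Phi_v$ with respect to $\bar v$. These lie in the space, and (iii) follows.

We shall use the theorem of Widder and Devinatz \cite{widder,devinatz}: if $f$ is continuous on an open box $U\subset\bR^n$ and all matrices $f\bigl((\tau^{(i)}+\tau^{(j)})/2\bigr)$ with $\tau^{(i)}\in U$ are positive semidefinite, then $f$ is the Laplace transform of a positive measure on $\bR^n$. Put $\tau=\ln w$ and hold the phases of $u$ and $v$ fixed and equal. The theorem shows that a positive $F$ has the form
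\begin{equation}
F(w)=\int w^\nu\,d\mu(\nu),\qquad \mu\ge0 .
\label{laplace}
\end{equation}
The integral extends $F$ analytically to the whole tube ${\rm Re}\,\tau\in U$. By Fourier uniqueness, a positive or complex measure is determined by an absolutely convergent transform of this kind. In particular, the constraint confines $\mu$ to the plane $a\cdot\nu=\kappa$. If $\mu$ consists of point masses $\mu_\nu$, the Hilbert space has the orthogonal basis $u^\nu$, with $(u^\nu,u^\nu)=1/\mu_\nu$.

Now let the frequencies be commensurate. With $\bN=\{0,1,2,\dots\}$, define
\begin{equation}
\begin{array}{rcl}
S_0&=&\{\nu\in\bN^n\mid a\cdot\nu=\kappa\},\\
\Sigma_c&=&\{\nu\in\bR^n\mid a\cdot\nu=\kappa,\ \nu_I\in\bN\ \hbox{for}\ I\ne c\},\\
S_{c,\theta}&=&\{\nu\in\Sigma_c\mid\nu_c\in\theta+\bZ\},\qquad 0\le\theta<1 .
\end{array}
\end{equation}
Only nonempty sets are considered, and $\theta=0$ is used only when $S_0$ is empty. These sets are then disjoint, and there are at most $|a_c|$ values of $\theta$ for each $c$.

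Call a vector of signs $\eta$ \emph{neutral} if $\eta^m=1$ for all $m\in L$. The map $k\mapsto a\cdot k$ takes $\bZ^n$ onto $\bZ$ with kernel $L$. Hence there are just two neutral vectors, $\eta_I=1$ and $\eta_I=(-1)^{a_I}$. Let $\epsilon^{(c)}$ denote $\epsilon$ with its $c$th entry reversed.

\emph{Every quantum theory is an orthogonal sum of finitely many distinct sectors from the following list. Each sector has the orthogonal basis $\{u^\nu\mid\nu\in S\}$ for the indicated set $S$. Conversely, every such sum of sectors with a common domain is a quantum theory.}
\begin{enumerate}
\item[0.] \emph{$S=S_0$, provided $\epsilon^\nu$ is constant on $S_0$.}
\item[1.] \emph{$S=S_{c,\theta}$, where $a_I/a_c<0$ for all $I\ne c$, provided $\epsilon$ is neutral and $\Gamma(\nu_c+1)>0$ on $S$.}
\item[2.] \emph{$S=S_{c,\theta}$, where $0<a_I/a_c\le1$ for all $I$, provided $\epsilon^{(c)}$ is neutral and $\Gamma(-\nu_c)>0$ on $S$.}
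\item[3.] \emph{$S=S_{c,\theta}$, where the ratios $a_I/a_c$ with $I\ne c$ take both signs and are at most one, provided $a_c$ is the only odd component of $a$, $\epsilon_I=1$ for $I\ne c$, and the integer part of $\nu_c$ is odd on $S$.}
\end{enumerate}
\emph{Up to a positive constant for each sector, the norms are}
\begin{equation}
(u^\nu,u^\nu)=\prod_I\nu_I!\quad\hbox{(type 0)},\qquad
(u^\nu,u^\nu)=\frac{\prod_{I\ne c}\nu_I!}{|\Gamma(-\nu_c)|}\quad\hbox{(types 1--3)}.
\label{norms}
\end{equation}
\emph{The kernel converges everywhere for type 0. For the other types its domain is}
\begin{equation}
\sum_{I\ne c,\ a_I=a_c}|w_I|<|w_c| .
\label{domain}
\end{equation}

The proof has four steps. Write $[\nu]_k=\prod_I\nu_I(\nu_I-1)\cdots(\nu_I-k_I+1)$. By uniqueness of the Laplace transform, the second of Eqs.~(\ref{gkz}) is equivalent to
\begin{equation}
\epsilon^m[\nu+m]_{m^+}\,d\mu(\nu+m)=[\nu]_{m^-}\,d\mu(\nu),\qquad m\in L .
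\label{rec}
\end{equation}

First we show that $\mu$ is discrete. Let $B$ be the set where two given components $\nu_I$ and $\nu_J$ are both nonintegral. Take $m_I=a_J$, $m_J=-a_I$, and the other components of $m$ zero. Neither polynomial in Eq.~(\ref{rec}) vanishes on $B$. Hence $d\mu(\nu+jm)=\rho_j(\nu)\,d\mu(\nu)$ there for all $j\in\bZ$, with
\begin{equation}
\rho_j=\left|\frac{\Gamma(\nu_I+1)\Gamma(\nu_J+1)}{\Gamma(\nu_I+jm_I+1)\Gamma(\nu_J+jm_J+1)}\right|,\qquad
\frac{\rho_{j+1}}{\rho_j}\sim|jm_I|^{-m_I}|jm_J|^{-m_J}
\end{equation}
as $j\to\pm\infty$. The ratio has the same limit at both ends. This limit is $0$ or $\infty$ if $m_I+m_J\ne0$, and it is $1$ otherwise. In each case $\sum_j\rho_je^{jm\cdot\tau}$ diverges for every $\tau\in U$ with $m\cdot\tau\ne0$. The contribution of $B$ to Eq.~(\ref{laplace}) is the integral of this sum, times $e^{\nu\cdot\tau}$, over the part of $B$ where $0\le\nu_I/m_I<1$. Finiteness forces $\mu(B)=0$. Thus $\mu$ is carried by points with at most one nonintegral component, and on the plane $a\cdot\nu=\kappa$ there are only countably many of these.

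Second, we locate the point masses. The argument uses the notion of minimal negative support \cite{SST}. Let $Z(\nu)$ be the set of indices $I$ for which $\nu_I$ is a negative integer. Then
\begin{equation}
[\nu]_{m^-}\ne0\iff Z(\nu+m)\subseteq Z(\nu),\qquad
[\nu+m]_{m^+}\ne0\iff Z(\nu)\subseteq Z(\nu+m).
\label{support}
\end{equation}
If $\mu_\nu\ne0$, Eq.~(\ref{rec}) therefore forbids $Z(\nu+m)$ to be a proper subset of $Z(\nu)$.

Suppose that two components $\nu_I$ and $\nu_J$ of such a point lie outside $\bN$. By the first step one of them, say $\nu_I$, is a negative integer. Choose $m\in L$ supported on $\{I,J\}$, with $m_I$ large and positive. The shift by $m$ removes $I$ from $Z$. It cannot add $J$, which is either in $Z$ already or has $\nu_J$ nonintegral. This is forbidden, so $\nu$ lies in some $\Sigma_c$. If $\nu_c$ is a negative integer, $S_0$ must be empty, since a shift into $S_0$ would empty $Z$. Hence $\mu$ is carried by the sets $S_0$ and $S_{c,\theta}$.

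Third, we solve Eq.~(\ref{rec}). Any two points of one set $S$ differ by an element of $L$ and have the same $Z$. The recursion thus fixes $\mu$ on $S$ up to a constant. With $k$ the vector of integer parts of $\nu$, the solution is
\begin{equation}
\mu_\nu\propto\frac{\epsilon^k}{\prod_I\Gamma(\nu_I+1)}
\qquad\hbox{or}\qquad
\mu_\nu\propto\frac{(\epsilon^{(c)})^k\,\Gamma(-\nu_c)}{\prod_{I\ne c}\nu_I!} .
\label{weights}
\end{equation}
The first form applies to $S_0$ and the second to $S_{c,0}$. For $\theta\ne0$ both apply, and they agree by the reflection formula. A shift out of $S$ makes a component in $\bN$ negative, so by Eq.~(\ref{support}) it imposes no further condition. Each set therefore supports a solution by itself.

If $a_I/a_c>1$ for some $I$, consider the shift $m_I=|a_c|$, $m_c=-|a_I|$, which maps $S_{c,\theta}$ into itself. Along the points $\nu+jm$ the ratio of successive weights grows as $j^{|a_I|-|a_c|}$, and the series for $F$ diverges. Hence all the ratios $a_I/a_c$ are at most one. In that case the series converges absolutely in the domain (\ref{domain}), as we shall verify in subsection \ref{sub:path}. It converges on no larger open set, because summing over the indices with $a_I=a_c$ produces a nonterminating binomial series. For $S_0$ the series is part of an exponential series.

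Fourth, we require the weights to have one sign. For $S_0$ this is the stated condition. For $S_{c,\theta}$, choose $\ell\in L$ whose components $\ell_I$, $I\ne c$, are positive multiples of $|a_c|$, with one component $\ell_J$ much larger than the rest. Then $\ell_c$ has the sign of $-a_J/a_c$. For any $\nu\in S$ and $m\in L$, both $\nu+j\ell$ and $\nu+j\ell+m$ lie in $S$ when $j$ is large.

If some $a_J/a_c$ is negative, these points have large positive $c$th components. In particular $\theta\ne0$, as otherwise they would lie in $S_0$. The first form in Eq.~(\ref{weights}) then shows that $\epsilon$ must be neutral. If some $a_J/a_c$ with $J\ne c$ is positive, the points have large negative $c$th components, and the second form shows that $\epsilon^{(c)}$ must be neutral.

When only one of these alternatives occurs, the remaining sign is that of the corresponding Gamma function. This is positive at all but finitely many points of $S$, so it must be positive at all of them. We obtain types 1 and 2. When both alternatives occur, $\epsilon$ and $\epsilon^{(c)}$ are the two neutral vectors. This means that $a_c$ is the only odd component of $a$ and that $\epsilon_I=1$ for $I\ne c$. The integer part of $\nu_c$ then has a fixed parity on $S$, and $\Gamma(\nu_c+1)$ is positive on all of $S$ exactly when this parity is odd. We obtain type 3, and the proof is complete.

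On the span of the basis vectors of a sector, $\aphy$ acts irreducibly. The operators $u_I\partial_I$ separate the basis vectors, and by Eq.~(\ref{support}) the $\hat X_m$ connect any two of them.

As a check, take $\omega=(1,-1)$ and $E=2\delta$. In the holomorphic representation with $2\delta$ nonintegral, type 1 occurs with $c=1$ for $\delta>-\frac12$ and with $c=2$ for $\delta<\frac12$. For integral $2\delta$ there is one sector, of type 0. These are the spaces $\cH^\pm_{\rm HH}$ of Ref.~\cite{louko}. For $\epsilon=(1,-1)$ we have $a=(1,1)$ and $\kappa=2\delta-1$, and type 2 gives the two spaces $\cH^{1,2}_{\rm HA}$ for $\delta<\frac12$. Type 0 adds the one-dimensional space of constants at $\delta=\frac12$, which is not listed there.

The list also settles when $E$ is quantized. \emph{A quantum theory with $E\notin\bZ$ and with all $\hat N_I$ bounded below exists only if there is a clock. If $c$ is a clock, such a theory exists for every $E$ with $E/\omega_c>-1$.}

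To see this, note that the eigenvalue of $\hat N_I$ is $\nu_I$ for $\epsilon_I=1$ and $-\nu_I-1$ for $\epsilon_I=-1$. For $E\notin\bZ$ only types 1--3 occur, and in them each $\nu_I$ with $I\ne c$ is unbounded above. Boundedness below thus requires $\epsilon_I=1$ for $I\ne c$. It excludes type 3, and it requires $\epsilon_c=1$ in type 1 and $\epsilon_c=-1$ in type 2. In both cases $c$ is a clock. Conversely, if $c$ is a clock and $E/\omega_c>-1$, then $\nu_c>-1$ on all of $\Sigma_c$ in the holomorphic representation. Each part of $\Sigma_c$ is then a sector of type 0 or 1.

For example, $\omega=(1,1,-1,-1)$ has a reduced phase space of infinite volume. Yet types 1--3 occur in none of its sixteen representations, so $E$ must be an integer. An example of the opposite kind is given in the appendix.

\subsection{Commensurate path-integral quantization}
\label{sub:path}

We define the coherent state path integral as in Ref.~\cite{louko}. In the proper time gauge, the integrals over the oscillators give $\exp(-iT\hat\cH)$ acting on the unconstrained kernel $\exp(\sum_I\epsilon_Iu_I\bar v_I)$. With $s=-iT$, the remaining integral is
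\begin{equation}
F_\cC(w)=\int_\cC ds\,\exp\Bigl(\sum_I\epsilon_Iw_Ie^{a_Is}-\kappa s\Bigr).
\label{lapse}
\end{equation}
Until further notice the $a_I$ are arbitrary nonzero real numbers. Reversing the signs of $a$, $\kappa$ and $s$ if necessary, we may assume that $a_+=\max_Ia_I$ is positive.

Put $y=\sum_{a_I=a_+}\epsilon_Iw_I$. We specify the contour at a generic point with all $w_I>0$ and continue analytically from there. At this point let ${\rm Im}\ln(-y)=\phi$, where $\phi=0$ for $y<0$ and $\phi=\pi$ for $y>0$. As ${\rm Re}\,s\to+\infty$, the integrand decays in the valleys around the lines
\begin{equation}
a_+\,{\rm Im}\,s+{\rm Im}\ln(-y)=2\pi j,\qquad j\in\bZ .
\label{valleys}
\end{equation}
If some $a_I$ is negative, the most negative one gives a similar family of valleys on the left. If none is, a path may instead have an \emph{open end}, running horizontally to ${\rm Re}\,s=-\infty$. The integral then converges for $\kappa<0$, and we continue it analytically in $\kappa$. Poles occur only where $S_0$ is nonempty, and for those values of $\kappa$ the open end is not allowed.

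A \emph{contour} is a finite linear combination, with complex coefficients, of paths joining these ends. Finite endpoints are excluded because their boundary terms violate the constraint. Since the integrand is entire, $F_\cC$ depends only on the net coefficient of each end. Let $b_j$ be the net coefficient with which $\cC$ arrives in the $j$th valley on the right, and set
\begin{equation}
p(\sigma)=\frac1{a_+}\sum_jb_je^{-2\pi ij\sigma}.
\end{equation}

Suppose that $\cC$ has no ends in valleys on the left. Expand the exponentials with $a_I\ne a_+$ in Eq.~(\ref{lapse}). Termwise integration is legitimate, because the integral still converges absolutely when these exponentials are replaced by $\exp(|w_I|e^{a_I{\rm Re}\,s})$. The substitution $r=-ye^{a_+s}$ turns each term into Euler's or Hankel's integral for the Gamma function. We obtain
\begin{equation}
F_\cC=\sum_{\{\nu_I\}}\ \prod_{a_I\ne a_+}\frac{(\epsilon_Iw_I)^{\nu_I}}{\nu_I!}\;p(\sigma)\,\Gamma(-\sigma)\,(-y)^\sigma,\qquad
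a_+\sigma=\kappa-\sum_{a_I\ne a_+}a_I\nu_I .
\label{series1}
\end{equation}
Without an open end we have $p(0)=0$, and $p(\sigma)\Gamma(-\sigma)$ is entire. With an open end, the derivation holds for $\kappa<0$. The result extends to the other allowed values, since all but finitely many terms have ${\rm Re}\,\sigma\le-1$ and are dominated in the same way.

If $a_c=a_+$ and Eq.~(\ref{domain}) holds, the same bound allows us to expand all the exponentials with $I\ne c$. This gives the absolutely convergent series
\begin{equation}
F_\cC=\sum_{\nu\in\Sigma_c}\ \prod_{I\ne c}\frac{\epsilon_I^{\nu_I}}{\nu_I!}\;q(\nu_c)\,\Gamma(-\nu_c)\,w^\nu ,
\label{series2}
\end{equation}
where
\begin{equation}
q(\sigma)=e^{i\phi\sigma}p(\sigma),\qquad q(\sigma+1)=-\epsilon_c\,q(\sigma).
\label{q}
\end{equation}
The valleys on the left are treated by reversing the signs of $a$, $\kappa$ and $s$.

We now return to commensurate frequencies. \emph{The positive amplitudes $F_\cC$ are exactly the reproducing kernels of the quantum theories.}

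Every $F_\cC$ satisfies Eqs.~(\ref{gkz}). The first equation holds because its integrand is a total derivative. The second holds because the two sides bring down the factors $\exp(s\,a\cdot m^\pm)$, which are equal. For an open end both equations persist under the continuation in $\kappa$. A positive $F_\cC$ is therefore the kernel of a quantum theory.

For the converse, it suffices by linearity to obtain each sector. On $\Sigma_c$ the component $\nu_c$ takes finitely many values modulo one. Given $\theta$, choose a trigonometric polynomial $p$ that is nonzero at $\theta$ and vanishes at the other values. If $\theta\ne0$, let it also vanish at $0$. If $\theta=0$, then $S_0$ is empty and the open end is allowed. By Eq.~(\ref{q}), the series (\ref{series2}) reduces to the sum over $S_{c,\theta}$ with the weights (\ref{weights}). This also establishes the convergence claimed in subsection \ref{sub:dirac}.

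For $S_0$, the number $\kappa$ is an integer and the integrand has period $2\pi i$. The path from valley $0$ to valley $a_+$ is then equivalent to a vertical segment of length $2\pi$, which gives $2\pi i\sum_{S_0}\prod_I(\epsilon_Iw_I)^{\nu_I}/\nu_I!$. This completes the proof.

\section{Quantum theory with incommensurate frequencies}
\label{sec:incomm}

For incommensurate frequencies the algebra $\aphy$ is too small to select an inner product. If the frequencies are rationally independent, then $L=0$, and every positive measure on the plane $a\cdot\nu=\kappa$ with a convergent transform satisfies Eqs.~(\ref{gkz}). The lapse integral retains its meaning, and we have just seen that it reproduces the Dirac quantization in the commensurate case. We therefore begin with it. The integral (\ref{lapse}) is now a hypergeometric function of the general kind considered by Gelfand and Graev \cite{GG}.

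\subsection{Incommensurate path-integral quantization}
\label{sub:incpath}

\emph{For incommensurate frequencies, a positive amplitude $F_\cC$ exists if and only if there is a clock $c$, all the other oscillators are holomorphic, and one of the following holds:}
\begin{enumerate}
\item[(A)] \emph{the clock is holomorphic;}
\item[(B)] \emph{the clock is antiholomorphic and $|\omega_I|\le|\omega_c|$ for all $I$.}
\end{enumerate}
\emph{There is no condition on $E$. The positive amplitudes are, respectively,}
\begin{eqnarray}
F&=&\sum_{\nu\in\Sigma_c}\frac{P(\nu_c)}{\Gamma(\nu_c+1)}\,\frac{w^\nu}{\prod_{I\ne c}\nu_I!}\,,
\label{FA}\\
F&=&\sum_{\nu\in\Sigma_c}P(\nu_c)\,\Gamma(-\nu_c)\,\frac{w^\nu}{\prod_{I\ne c}\nu_I!}\,,
\label{FB}
\end{eqnarray}
\emph{in the domain (\ref{domain}). Here $P$ is any nonzero, non-negative trigonometric polynomial of period one that vanishes at the exceptional values of $\nu_c$. These are the finitely many values on $\Sigma_c$ at which $\Gamma(\nu_c+1)$ is negative in case (A), and at which $\Gamma(-\nu_c)$ is negative or infinite in case (B). For $n=2$ in case (A), one must also include sums of two such amplitudes, one for each clock.}

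To prove this, let $F=F_\cC$ be positive, so that Eq.~(\ref{laplace}) holds. The contour may have ends on both sides, in which case the series (\ref{series1}) need not apply to it. We isolate the ends on the right by a monodromy.

With the variables of lower $a_I$ held fixed, $F$ is an entire function of $\ln(-y)$, as one sees by moving the path with the valleys (\ref{valleys}). Let $M$ be the shift $\ln(-y)\to\ln(-y)+2\pi i$. It moves each end on the right from valley $j$ to valley $j-1$, and it leaves the ends on the left alone. Thus $(M-1)F$ is the amplitude of a contour with ends only on the right. It is given by Eq.~(\ref{series1}), and by Eq.~(\ref{series2}) in the domain (\ref{domain}), with
\begin{equation}
p(\sigma)\longrightarrow\left(e^{2\pi i\sigma}-1\right)p(\sigma).
\label{mono}
\end{equation}

Consider the variables $w_I$ with $a_I=a_+$ at the base point. As this point is generic, either one of them exceeds the sum of the others, or each is smaller than the sum of the others.

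In the second case their phases can be chosen so that $y=0$. The tube on which Eq.~(\ref{laplace}) converges contains all phases, so it meets the smooth hypersurface $y=0$. Varying only these variables, we can find a closed loop in the tube, starting at the base point, along which $y$ winds once around zero. Since $F$ is single-valued on the tube, $MF=F$. Every coefficient of the power series for $(M-1)F$ must then vanish, so $p(\sigma)=0$ at every nonintegral $\sigma$ that occurs in Eq.~(\ref{series1}). Some $a_I/a_+$ is irrational, and these $\sigma$ therefore take infinitely many values modulo one. Hence $p\equiv0$.

In the first case Eq.~(\ref{domain}) holds for some $c$ with $a_c=a_+$, and $M$ is the shift $\tau_c\to\tau_c+2\pi i$. Then $(M-1)F$ is the transform of the measure $(e^{2\pi i\nu_c}-1)\,d\mu$. Comparing with Eqs.~(\ref{series2}) and (\ref{mono}), we find that the part of $\mu$ with $\nu_c\notin\bZ$ has exactly the weights in Eq.~(\ref{series2}). Positivity of $\mu$ thus requires
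\begin{equation}
\prod_{I\ne c}\epsilon_I^{\nu_I}\;q(\nu_c)\,\Gamma(-\nu_c)\ge0
\qquad(\nu\in\Sigma_c,\ \nu_c\notin\bZ).
\label{ineq}
\end{equation}

We next need a density property. Fix $J\ne c$, prescribe the parity of every $\nu_I$ with $I\ne c$, and prescribe an open interval in $\bR/2\bZ$. Then $\Sigma_c$ contains points with these parities, with $\nu_c$ in this interval modulo two, and with $\nu_c$ arbitrarily large and of the sign of $-a_J/a_c$. If $a_J/a_c$ is irrational, this follows from Kronecker's theorem on increasing $\nu_J$ in steps of two. If it is rational, take $K$ with $a_K/a_c$ irrational and first adjust $\nu_K$, in steps of two, to reach the interval. Then increase $\nu_J$ by multiples of twice the denominator of $a_J/a_c$, which leaves $\nu_c$ unchanged modulo two.

Assume $q\not\equiv0$. The function $q$ is continuous and has period two. The sign of $\Gamma(-\sigma)$ is positive for $\sigma<0$, and it is that of $-\sin\pi\sigma$ for $\sigma>0$. If $\epsilon_I=-1$ for some $I\ne c$, the two parities of $\nu_I$ give opposite inequalities for $q$ on dense sets, forcing $q\equiv0$. Hence $\epsilon_I=1$ for all $I\ne c$. Equation (\ref{ineq}) and the density property now give
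\begin{equation}
\begin{array}{rl}
-q(\sigma)\sin\pi\sigma\ge0\ \hbox{for all}\ \sigma,\quad&\hbox{if some}\ a_J/a_c<0,\\
q(\sigma)\ge0\ \hbox{for all}\ \sigma,\quad&\hbox{if some}\ a_J/a_c>0\ \hbox{with}\ J\ne c .
\end{array}
\end{equation}
A nonzero function that changes sign under $\sigma\to\sigma+1$ cannot be non-negative. By Eq.~(\ref{q}), the first line therefore requires $\epsilon_c=1$ and the second requires $\epsilon_c=-1$. Since $n\ge2$, exactly one of them applies.

If the first line applies, all $\epsilon_I=1$ and $c$ is a clock. The inequality forces $q$ to vanish at the integers. Hence $p(0)=0$, and $P(\sigma)=-\pi q(\sigma)/\sin\pi\sigma$ is a non-negative trigonometric polynomial of period one. The reflection formula turns the series (\ref{series2}) into Eq.~(\ref{FA}). If the second line applies, all $a_I/a_c$ lie in $(0,1]$ and only $c$ is antiholomorphic. This is case (B), and $P=q$ gives Eq.~(\ref{FB}).

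It remains to assemble the ends. If the $a_I$ take both signs, the above argument applies on each side, and the second line of the alternative cannot hold alone. On each side $p$ is therefore zero or of type (A), and in either event $p(0)=0$. The contour thus splits into one with ends only on the right and one with ends only on the left. Each of these has amplitude zero or (\ref{FA}), and both can be nonzero only for $n=2$. If all $a_I$ are positive, there are no valleys on the left. Then $F$ is given directly by the series, and it is of the form (\ref{FB}).

At a nonintegral exceptional value, Eq.~(\ref{ineq}) requires $P(\nu_c)=0$. An integral exceptional value occurs only in case (B). It means that $S_0$ is nonempty, so the open end is forbidden and $P(0)=0$. As $P\ge0$, this zero is at least double, and the corresponding terms in Eq.~(\ref{FB}) vanish. This proves necessity.

Conversely, any $P$ with the stated properties defines a polynomial $p$, and hence an allowed contour. Its amplitude has non-negative weights. They are not all zero, since $\nu_c$ takes infinitely many values modulo one. A suitable $P$ exists for every $E$, namely the product of $\sin^2\pi(\sigma-\sigma_i)$ over the exceptional values $\sigma_i$. This completes the proof.

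The freedom in $P$ comes from superposing paths. \emph{For a given representation and clock, the only single path that can give a positive amplitude, up to deformation and a constant factor, is the one with constant $P$. Its amplitude is positive whenever $E/\omega_c>-1$.}

Indeed, in case (A) the condition $p(0)=0$ puts both ends of the path on the side of the clock. If they are $r$ valleys apart, $P$ is a multiple of $e^{2\pi ij\sigma}\sum_{l=0}^{r-1}e^{2\pi il\sigma}$ for some $j\in\bZ$. For $r\ge2$ this has simple zeros and cannot be non-negative. For $r=1$ it is non-negative only if $j=0$. In case (B), a path between two valleys gives $P$ a simple zero at $\sigma=0$. The path must therefore have an open end, so $P$ is a multiple of $e^{-2\pi ij\sigma}$, and again $j=0$. Finally, in both cases the eigenvalues of $\hat N_c$ are
\begin{equation}
N_c=\frac E{\omega_c}+\sum_{I\ne c}\gamma_I\nu_I,\qquad\gamma_I=\left|\frac{\omega_I}{\omega_c}\right| ,
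\label{Nc}
\end{equation}
and the Gamma function in Eq.~(\ref{FA}) or (\ref{FB}) is $\Gamma(N_c+1)$. There are no exceptional values when $E/\omega_c>-1$.

In case (B) this path is the real $s$ axis, on which the lapse is Euclidean. In case (A), with the overall sign of the constraint chosen so that $\omega_c>0$, it is a Hankel contour:
\begin{equation}
F(w)=\frac{\omega_c}{2\pi i}\int_{\infty-i\pi/\omega_c}^{\infty+i\pi/\omega_c}ds\,
\exp\Bigl(\sum_Iw_Ie^{\omega_Is}-Es\Bigr)
=\sum_{\nu\in\Sigma_c}\frac{w^\nu}{\prod_I\Gamma(\nu_I+1)} .
\label{hankel}
\end{equation}
For $n=2$ this is a power of $w_c$ times Wright's generalized Bessel function \cite{wright}. At equal frequencies it reduces to the Bessel kernel of Ref.~\cite{louko}.

\subsection{Incommensurate Dirac quantization}
\label{sub:incdirac}

We now describe the Hilbert space with the kernel (\ref{hankel}), assuming $E/\omega_c>-1$. It has the orthogonal basis $u^\nu$, $\nu\in\Sigma_c$, with squared norms $\prod_I\Gamma(\nu_I+1)$. Evaluating on this basis shows that
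\begin{equation}
(\psi,\psi')=\int\prod_{I\ne c}\frac{d^2u_I}{\pi}\,e^{-|u_I|^2}\int_0^\infty dr\,e^{-r}\;
\overline{\psi}\,\psi'\Big|_{u_c=\sqrt r}\ .
\label{ip}
\end{equation}
The oscillators other than the clock have their usual spectra, and the spectrum of the clock is given by Eq.~(\ref{Nc}).

The same inner product follows from conjugacy relations if one admits nonpolynomial operators. Define the fractional derivative by $\partial_c^\gamma u_c^\sigma=\Gamma(\sigma+1)u_c^{\sigma-\gamma}/\Gamma(\sigma+1-\gamma)$, and put
\begin{equation}
\hat Z_I=u_Iu_c^{\gamma_I},\qquad\hat{\bar Z}_I=\partial_I\partial_c^{\gamma_I}\qquad(I\ne c).
\end{equation}
These operators preserve the span of the basis. The first raises $\nu_I$ by one and $\nu_c$ by $\gamma_I$, and the second lowers them again, with the coefficient $\nu_I\Gamma(\nu_c+1)/\Gamma(\nu_c+1-\gamma_I)$.

Hermiticity of the $\hat N_I$ makes the basis orthogonal. The relation $\hat Z_I^\dagger=\hat{\bar Z}_I$ then fixes the ratio of neighboring squared norms to be this coefficient. Since every basis vector is reached from $u_c^{E/\omega_c}$ by the $\hat Z_I$, the inner product is (\ref{ip}) up to a constant.

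The classical counterparts $z_Iz_c^{\gamma_I}$ are constant along the orbits. They are single-valued only on the covering space where the phase of the clock is unwound, in agreement with the obstructions found in Refs.~\cite{haji,CHLM}. The path integral selects this covering without its being put in by hand.

Equation (\ref{hankel}) holds for all Lorentzian frequencies, and the integral shows that it depends continuously on $\omega$ and $E$. At commensurate frequencies it is the sum of the sectors $S_{c,\theta}$, together with $S_0$ if this is nonempty. The commensurate sectors with energies unbounded below have no such continuation, since every amplitude (\ref{FA}) or (\ref{FB}) gives energies that are bounded below.

\section{Cosmology}
\label{sec:cosmo}

Consider a closed Friedmann universe containing radiation and a massless, conformally coupled scalar field. In conformal time the scale factor is an oscillator of unit frequency that enters the constraint with a negative sign \cite{HH83}. A mode of the rescaled field with harmonic degree $l$ is an oscillator of frequency $l+1$. We keep $n-1$ modes and only the homogeneous part of the constraint, and we ignore the positivity of the scale factor. The result is our model, with
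\begin{equation}
\omega_c=-1,\qquad\omega_I=l_I+1\quad(I\ne c),\qquad E=-\varrho .
\end{equation}
The constant $\varrho$ contains the radiation density and the zero-point energies, and it need not be an integer.

\emph{For $n\ge3$ and $\varrho>-1$, the holomorphic representation contains exactly one quantum theory, up to normalization.} Type 2 is excluded by the signs of the frequencies. Type 3 would require a matter frequency to be the only odd one, whereas $\omega_c$ is odd. Type 1 can occur only for the scale factor, and because $|\omega_c|=1$ the set $\Sigma_c$ forms a single sector. It is of type 0 for integral $\varrho$ and of type 1 otherwise.

The kernel of this theory is (\ref{hankel}), with the overall sign of the constraint reversed, and its inner product is (\ref{ip}). Group averaging in the Fock space gives a nonzero result only for integral $\varrho$. The twofold ambiguity found in Ref.~\cite{louko} for $0<|\delta|<\frac12$ comes from having two clocks, and it disappears once a second matter mode is present. If the matter frequencies are displaced to incommensurate values, the kernel changes continuously, and it is then the only positive kernel given by a single path.

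\section{Conclusions and discussion}
\label{sec:concl}

We have classified the holomorphic quantizations of any number of oscillators under one Hamiltonian constraint. For commensurate frequencies the conjugacy relations and the positivity of the lapse integral select the same Hilbert spaces, and these are sums of sectors of four types. For incommensurate frequencies a positive lapse integral exists precisely in Lorentzian signature. All oscillators except the clock must then be holomorphic, and a single path gives a unique inner product for each clock and representation. This answers the question about unequal and irrational frequencies raised in Ref.~\cite{louko}.

The role of the signature has a simple origin. A complex contour allows one oscillator to have a nonintegral occupation number, with a norm given by a Gamma function. The constraint keeps the argument of this function bounded below only if the oscillator is a clock. Otherwise the argument runs through infinitely many sign changes of the Gamma function. These can be compensated by the parity coincidences in our list, but not when a frequency ratio is irrational.

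The scope of the results should be kept in mind. The Dirac classification concerns spaces of analytic functions satisfying the domain condition (iii). It does not include abstract representations such as the continuous families of Refs.~\cite{AT,louko}. The path integral is defined by Eq.~(\ref{lapse}), and we have not derived it from a measure on paths with a complex lapse.

The nonexistence result for incommensurate frequencies concerns finite combinations of the paths specified in subsection \ref{sub:path}. The real lapse axis is not among them, since the integrand does not decay along it. Its mean value along that axis gives, in the holomorphic representation, the projector on the exact Fock space solutions. This exists in any signature, but it is nonzero for only countably many $E$, and it has rank at most one for rationally independent frequencies. It would be interesting to know whether the Lorentzian criterion survives interactions between the oscillators.

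\appendix
\section*{Appendix: Energy sum model}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Let all the $\omega_I$ be positive, so that there is no clock. For incommensurate frequencies no contour gives a positive amplitude, in any representation.

For commensurate frequencies, the holomorphic representation contains the finite dimensional sector of type 0 whenever $E$ is a non-negative integer combination of the frequencies. It contains other sectors only if the largest frequency is the only odd one. This exception does not arise for $\omega=(1,1)$, which accounts for the quantization condition found in that model \cite{AT,louko}.

The exception does arise for $\omega=(2,3)$. Take $c=2$ and $\nu_2=(E-2\nu_1)/3$. The three residues of $\nu_1$ modulo three give three values of $\nu_2$ modulo two, spaced by $2/3$. At least one of them lies in the interval $(-1,0)$ modulo two, and for this residue $\Gamma(-\nu_2)$ is always positive. We obtain a sector of type 2, with
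\begin{equation}
(u^\nu,u^\nu)=\frac{\nu_1!}{\Gamma(-\nu_2)} .
\end{equation}
As a direct check, for $\nu'=\nu+(3,-2)$ the conjugacy of $u_1^3\partial_2^2$ and $u_2^2\partial_1^3$ requires
\begin{equation}
\nu_2(\nu_2-1)\,(u^{\nu'},u^{\nu'})=(\nu_1+1)(\nu_1+2)(\nu_1+3)\,(u^\nu,u^\nu),
\end{equation}
which these norms satisfy. This model therefore has an infinite dimensional quantum theory for every real $E$, although its reduced phase space is compact or empty. In accordance with subsection \ref{sub:dirac}, the energy of the second oscillator is unbounded below.

\end{document}
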